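\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\Re{{\rm Re}\,}
\def\dd{{\rm d}}
\def\de{\partial}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}
\def\oin{\omega^{in}}
\def\pv{{\rm p.v.}\!}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of damping for degenerate flows]{A short proof of linear inviscid damping for degenerate shear and circular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the stability and damping theorem of Coti Zelati and Zillinger for mildly degenerate flows, a class that contains the point vortex and power law circular flows. The proof rests on one weighted space-time energy inequality, and it removes the boundary layer by applying the generator to the solution. Examples show that the original decay rates and second order hypotheses need correction, and we prove the corrected statement.
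\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Euler equations linearized at Couette flow transport the vorticity. A wave with initial frequency $(1,\eta)$ therefore has kinetic energy proportional to
\[
\frac{1}{1+(\eta-t)^2}.
\]
This formula, which goes back to Orr, contains two facts. Its integral over all times does not depend on $\eta$, and for fixed $\eta$ it decays like $t^{-2}$. The first fact needs no regularity of the data, while the second costs a derivative.

For other profiles a nonlocal term appears and no such formula is available. The following works are the most relevant here.
\begin{itemize}
\item Zillinger \cite{Z1,Z2,Z3} treated bilipschitz profiles under a smallness condition by means of time-dependent Fourier multipliers. He also showed that walls obstruct $H^2$ stability. Coti Zelati and Zillinger \cite{CZ} reached profiles whose slope tends to zero or infinity by gluing localized multipliers. They control the second derivative through successive splittings of the solution and a bootstrap.
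\item Wei, Zhang and Zhao \cite{WZZ} replaced smallness by a spectral condition in a finite channel, and observed that a weighted $H^2$ bound suffices for the optimal rates. Jia \cite{J} simplified the spectral approach. Grenier, Nguyen, Rousset and Soffer \cite{GNRS} treated mixing layers, away from the edges of the spectrum, with Mourre's method.
\item The closest argument to ours, and the simplest one we know of, is due to Wei, Zhang and Zhu \cite[Section 2]{WZZhu}. They derive a space-time estimate from a limiting absorption principle, which they prove by compactness, and then commute the equation with a vector field. Their theorem gives decay of the velocity and $L^2$ scattering for $C^4$ profiles with slope bounded below in a finite channel. It needs no smallness.
\end{itemize}

The purpose of this note is a direct proof of the main theorem of \cite{CZ}. From \cite{WZZhu} we borrow the two-step plan, the vector field, the use of Plancherel's theorem for free transport, and the computation of wall derivatives by testing the vorticity. The space-time estimate is a smoothness estimate in the sense of Kato \cite{K}, and we handle weights by the identity familiar from Agmon's work \cite{A}. Three observations shorten the argument.
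\begin{itemize}
\item The space-time estimate follows from testing Duhamel's formula against the stream function. Wirtinger's inequality bounds the nonlocal term with a constant good enough for the smallness condition of \cite{CZ}.
\item If the vector field acts on $\omega/U'$, Leibniz's rule gives all commutators, and one induction controls both derivatives.
\item Applying the generator, shifted by the wall speed, produces a solution that vanishes at the wall. Hardy's inequality then recovers the original solution, so the boundary layer is never computed.
\end{itemize}
We use no multipliers, spectral theory or limiting absorption principle, and no result of the papers above.

\subsection{The linear problem}
Let $I$ be an interval, possibly unbounded, let $U,B$ be real functions on $I$, and let $k_1=2\pi/L$. On $\T_L\times I$ we consider
\begin{equation}\label{eq:Euler}
\de_t\omega+U(y)\de_x\omega=B(y)\de_x\psi,\qquad -\Delta\psi=\omega,\qquad \psi|_{\de I}=0,\qquad \omega|_{t=0}=\oin .
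\end{equation}
This covers shear flows and, in log-polar coordinates, circular flows. The $x$-average of $\omega$ is stationary, and as in \cite{CZ} we take it to be zero. We write
\[
F(t,x,y)=\omega(t,x+tU(y),y),\qquad d(y)={\rm dist}(y,\de I),\qquad \la s\ra=\sqrt{1+s^2}.
\]

\subsection{Main result}
The hypotheses \ref{A1}--\ref{A3} are stated in the next subsection.

\begin{theorem}\label{thm:main}
Assume \ref{A1}. For each $\oin\in L^2$, problem \eqref{eq:Euler} has a unique solution $\omega\in L^\infty_{loc}([0,\infty);L^2)$. There is a symmetric operator $A$, independent of time, with $1\le A\le C$, such that $\la\omega,A\omega\ra$ is absolutely continuous and
\begin{equation}\label{eq:main0}
\frac{\dd}{\dd t}\la\omega,A\omega\ra\le-\frac{k_1^2}{2}\int|U'||\nabla\psi|^2\,\dd x\,\dd y .
\end{equation}
In particular, $\omega$ is bounded in $L^2$ and the integral on the right belongs to $L^1_t$. Moreover, for all $t\ge0$,
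\begin{equation}\label{eq:main1}
\|F(t)\|_{H^1}+\|\la tU'\ra\nabla\psi(t)\|_{L^2}\le C\|\oin\|_{H^1}.
\end{equation}
If \ref{A2} and \ref{A3} hold as well, then
\begin{equation}\label{eq:main2}
\|\min(1,d)\,\de_{yy}F(t)\|_{L^2}+\|\la tU'\ra^2\psi(t)\|_{L^2}\le C\|\oin\|_{H^2}.
\end{equation}
\end{theorem}

\subsection{Assumptions on the flow}
We exclude the trivial case $U'\equiv0$ and use the following conditions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $|U''|+|B|+k_1^{-1}|B'|\le\frac12k_1|U'|$ on $I$.
\item\label{A2} $|B''|+|U'''|\le M|U'|$ on $I$, for some finite $M$.
\item\label{A3} Either $\sup|U''/U'|<\frac12k_1$, or $0<\inf|U'|\le\sup|U'|<\infty$.
\end{enumerate}
Theorem 1.1 of \cite{CZ} is false as printed, so we describe how Theorem \ref{thm:main} differs from it. Numbers refer to the first arXiv version.
\begin{itemize}
\item In \cite{CZ}, hypothesis (H2) reads $|B|+|B'|+|U''|\le\eps_0|U'|$, and the smallness condition (H4) implies $\eps_0\le\min(k_1/2,k_1^2/4)$. Together they give \ref{A1}. Thus \eqref{eq:main0} and \eqref{eq:main1} need no additional assumption, and (H1) and (H3) are not used.
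\item The rates printed in \cite{CZ} are
\begin{equation}\label{eq:printed}
\int|U'||\nabla\psi|^2\le \frac{C}{\la t\ra^{2}}\|\oin\|_{H^1}^2,\qquad \int|U'||\psi|^2\le \frac{C}{\la t\ra^{4}}\|\oin\|_{H^2}^2 .
\end{equation}
They follow from \eqref{eq:main1} and \eqref{eq:main2} if $|U'|$ is bounded above and below, and for $t\ge1$ if it is bounded below. In general they fail, even for $B=0$ (Section \ref{ex:rates}). The time $t$ has to be replaced by the local time $t|U'|$.
\item Both bounds in \ref{A2} are used in \cite{CZ}, in the proofs of Lemma 2.2 and Proposition 4.5, although they are not listed there as hypotheses. Without a condition on $B''$ the $H^2$ estimate is false (Section \ref{ex:reg}). We do not decide whether the bound on $U'''$ can be weakened.
\item Since \ref{A1} gives $|U''/U'|\le k_1/2$, condition \ref{A3} only excludes the endpoint for degenerate flows. At that endpoint the $H^2$ estimate can fail (Section \ref{ex:end}).
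\end{itemize}

By \ref{A1}, $U'$ has no zeros, and after reflecting $x$ we may assume $U'>0$. Negative Fourier modes are conjugate to positive ones. For the mode $k\ge k_1$ we take $ky$ as the new variable and replace $U,B,\psi$ by $kU,B/k,k^2\psi$. This leaves $t$ and $U'$ unchanged and gives
\begin{equation}\label{eq:mode}
(\de_t+iU)\omega=iB\psi,\qquad (1-\de_{yy})\psi=\omega,\qquad\psi|_{\de I}=0 .
\end{equation}
The rescaled coefficients satisfy
\begin{equation}\label{eq:small}
|\lambda|+|b|+\frac{|B'|}{w}\le\frac12,\qquad\text{where}\quad w=U',\quad\lambda=\frac{w'}{w},\quad b=\frac Bw .
\end{equation}
The main work is the following statement, in which $F=\e^{itU}\omega$.

\begin{theorem}\label{thm:mode}
Let $I$ be bounded, with $|I|\ge l_0>0$, and assume \eqref{eq:small}. Then solutions of \eqref{eq:mode} satisfy, for all $t\ge0$,
\begin{align}
\|\omega(t)\|_{L^2}^2+\int_0^\infty\!\!\int_I w(|\psi|^2+|\psi'|^2)\,\dd y\,\dd s&\le C\|\oin\|_{L^2}^2,\label{eq:m0}\\
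\|F(t)\|_{H^1}+\|\la tw\ra\psi(t)\|_{L^2}+\|\la tw\ra\psi'(t)\|_{L^2}&\le C\|\oin\|_{H^1},\label{eq:m1}
\end{align}
where $C$ depends only on $l_0$. Suppose also that \ref{A2} holds, and that either $|\lambda|\le\theta<\frac12$ or $\sup w\le\Lambda\inf w$. Then
\begin{equation}\label{eq:m2}
\|\min(1,d)F''(t)\|_{L^2}+\|\la tw\ra^2\psi(t)\|_{L^2}\le C\|\oin\|_{H^2},
\end{equation}
where $C$ depends only on $l_0$, $M$, and $\theta$ or $\Lambda$.
\end{theorem}

\subsection{Notation and conventions}
In Sections \ref{sec:L2}--\ref{sec:H2} we work in the setting of Theorem \ref{thm:mode}.
\begin{itemize}
\item $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(I)$. We set $\|f\|_{H^1}^2=\|f\|^2+\|f'\|^2$ and $|f|_\de=\sum_{z\in\de I}|f(z)|$.
\item For a fixed $T<\infty$, $\cH^s=L^2(0,T;H^s(I))$ and $(f,g)=\int_0^T\la f,g\ra\,\dd t$. Implicit constants are independent of $T$ and depend only on the quantities named in Theorem \ref{thm:mode}.
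\item $\Gamma\subset\bar I$ is an equally spaced grid containing $\de I$, with spacing between $\frac12\min(1,l_0)$ and $1$. The functions $\chi_z$, $z\in\Gamma$, form a smooth partition of unity with uniformly bounded derivatives. Each is supported strictly between the neighbors of $z$, so $\chi_z(z)=1$.
\item A \emph{weight} is a positive Lipschitz function with $|\rho'|\le2\rho$. It is \emph{admissible} if $|\rho'|/\rho\le\frac32|\lambda|+\frac1{20}$.
\end{itemize}
With $G=(1-\de_{yy})^{-1}$ the Dirichlet inverse, the operator $\cL=U-BG$ is bounded on $L^2$ and $H^1$, and on $H^2$ under \ref{A2}. Hence $\omega=\e^{-it\cL}\oin$ is as regular as its datum, and all norms below are finite.

\section{Free transport and \texorpdfstring{$L^2$}{L2} stability}\label{sec:L2}

We begin with two elementary inequalities. Extend $U$ affinely outside $I$, so that it is a $C^1$ bijection of $\R$ with $|U''|\le w/2$.

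\begin{lemma}\label{lem:pv}
For $y\ne z$ and $f,g\in H^1(\R)$,
\begin{align}
\Big|\frac{w(y)}{U(y)-U(z)}-\frac1{y-z}\Big|&\le\frac12,\label{eq:kernel}\\
\Big|\pv\int_\R\frac{f\bar g}{y-z}\,\dd y\Big|&\le\|f\|_{H^1}\|g\|_{H^1}.\label{eq:pv}
\end{align}
\end{lemma}

\begin{proof}
The quantity $w(y)(y-z)-(U(y)-U(z))$ equals $\int_z^y(s-z)U''(s)\,\dd s$. Its modulus is therefore at most $\frac12|y-z||U(y)-U(z)|$, which is \eqref{eq:kernel}.

For \eqref{eq:pv} we may take $z=0$ and $f,g$ Schwartz, with unitary Fourier transforms $\tilde f,\tilde g$. The principal value equals $i\int V\overline{\tilde g}\,\dd\eta$, where
\[
V(\eta)=\frac12\int{\rm sign}(\xi-\eta)\tilde f(\xi)\,\dd\xi,\qquad V'=-\tilde f,\qquad V(\infty)=-V(-\infty).
\]
As a function of $s=\arctan\eta$, $V$ is antiperiodic on an interval of length $\pi$. Its frequencies are thus odd integers, and
\[
\int\frac{|V|^2}{1+\eta^2}\,\dd\eta=\int|V|^2\,\dd s\le\int|\de_sV|^2\,\dd s=\int(1+\eta^2)|\tilde f|^2\,\dd\eta .
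\]
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{The Duhamel operator}
The solution of $(\de_t+iU)u=iwf$ with zero datum is
\[
\cK f(t)=iw\int_0^t\e^{-i(t-s)U}f(s)\,\dd s .
\]
Note that $\cK$ commutes with multiplication by functions of $y$.

\begin{lemma}\label{lem:K}
Let $f,\phi\in\cH^1$, $g\in\cH^0$ and $f_0\in L^2$. Then, for $t\le T$,
\begin{align}
\|w^{-1/2}\cK f(t)\|&\lesssim\|f\|_{\cH^1},&|(\e^{-itU}f_0,\phi)|&\lesssim\|w^{-1/2}f_0\|\,\|\phi\|_{\cH^1},\label{eq:Ka}\\
\|w^{-1/2}\cK g(t)\|&\lesssim\|\la tw\ra^{3/4}g\|_{\cH^0},&|(\cK g,\phi)|&\lesssim\|\la tw\ra^{3/4}g\|_{\cH^0}\|\phi\|_{\cH^1}.\label{eq:Kb}
\end{align}
If $\phi$ vanishes on $\de I$, then also
\begin{equation}\label{eq:Kc}
|(\cK f,\phi)|\lesssim\|f\|_{\cH^1}\|\phi\|_{\cH^1},\qquad
\Re(\cK(b\phi),\phi)\le\|b\phi\|_{\cH^1}\|\phi\|_{\cH^1}+\tfrac12(|b|\phi,\phi).
\end{equation}
\end{lemma}

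\begin{proof}
Write $\hat f(c,y)=\int_0^T\e^{itc}f(t,y)\,\dd t$. The substitution $c=U(y)$, Sobolev's inequality and Plancherel's theorem give
\begin{equation}\label{eq:trace}
\int_Iw(y)|\hat f(U(y),y)|^2\,\dd y\le\int_\R\|\hat f(c)\|_{L^\infty}^2\,\dd c\lesssim\|f\|_{\cH^1}^2 .
\end{equation}
Applied to $f1_{[0,t]}$ and to $\phi$, this proves \eqref{eq:Ka}.

Let $\mu_s=w^{1/2}\la sw\ra^{-3/4}$. Then $|\mu_s'|\le\mu_s$, and $\int_0^\infty\mu_s^2\,\dd s$ is a finite constant independent of $y$. The first bound in \eqref{eq:Kb} is thus the Cauchy--Schwarz inequality in $s$. For the second, we exchange the time integrals to get
\[
|(\cK g,\phi)|\le\int_0^T\|\la sw\ra^{3/4}g(s)\|\,\Big\|w^{1/2}\int_s^T\e^{itU}\mu_s\phi(t)\,\dd t\Big\|\,\dd s .
\]
By \eqref{eq:trace}, the square of the last norm is at most $C\int_0^T\!\int_I\mu_s^2(|\phi|^2+|\phi'|^2)\,\dd y\,\dd t$. Its integral in $s$ is at most $C\|\phi\|_{\cH^1}^2$, as required.

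For \eqref{eq:Kc}, extend $\phi$ and $b\phi$ by zero to $y\in\R$, and extend a general $f$ by reflection and cutoff. If we insert the factor $\e^{-\eps(t-s)}$ in $\cK$, it becomes multiplication by $w/(U-c-i\eps)$ on the Fourier side. Letting $\eps\downarrow0$, Plemelj's formula gives
\[
(\cK f,\phi)=\frac1{2\pi}\int_\R\Big[\pv\int\frac{w\hat f\,\overline{\hat\phi}}{U-c}\,\dd y+i\pi\big(\hat f\,\overline{\hat\phi}\big)(c,U^{-1}(c))\Big]\dd c .
\]
The limit may be taken under the integral in $c$. Indeed, $\hat f\overline{\hat\phi}$ is H\"older continuous in $y$ and supported in $\bar I$, so the inner integrals are dominated by $C_{I,U}\|\hat f(c)\|_{H^1}\|\hat\phi(c)\|_{H^1}$.

By Lemma \ref{lem:pv}, the principal value has modulus at most $\|\hat f\|_{H^1}\|\hat\phi\|_{H^1}+\frac12\int|\hat f\hat\phi|\,\dd y$. The second term in the bracket is $O(\|\hat f\|_{H^1}\|\hat\phi\|_{H^1})$, and it is purely imaginary when $f=b\phi$. Plancherel's theorem now yields both claims.
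\end{proof}

\subsection{The space-time estimate}
Given a weight $\rho$ and $\psi\in H^1(I)$, we remove the boundary values by setting
\begin{equation}\label{eq:phi}
\phi=\rho\Big(\psi-\sum_{z\in\de I}\psi(z)\chi_z\Big)\in H^1_0,\qquad\text{so that}\quad\|\rho\psi-\phi\|_{H^1}\lesssim|\rho\psi|_\de .
\end{equation}
Since $\Re\big[(\phi/\rho)'\overline{(\rho\phi)'}\big]=|\phi'|^2-(\rho'/\rho)^2|\phi|^2$, an integration by parts gives
\begin{equation}\label{eq:agmon}
\|\phi\|_{H^1}^2-\Big\|\frac{\rho'}{\rho}\phi\Big\|^2\le\Re\la\rho(1-\de_{yy})\psi,\phi\ra+C|\rho\psi|_\de\|\phi\|_{H^1}.
\end{equation}
The next proposition is the central estimate. It allows sources and boundary values, so that it applies to derivatives of the solution as well.

\begin{proposition}\label{prop:ST}
Let $\rho$ be admissible. Suppose that $\omega\in C([0,T];L^2)$ and $\psi\in\cH^1$ satisfy
\begin{equation}\label{eq:forced}
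(\de_t+iU)\omega=iw(b\psi+g),\qquad(1-\de_{yy})\psi=\omega+R .
\end{equation}
Then
\[
\sup_{t\le T}\|\rho w^{-1/2}\omega\|+\|\rho\psi\|_{\cH^1}\lesssim
\|\rho w^{-1/2}\omega(0)\|+\|\la tw\ra^{3/4}\rho g\|_{\cH^0}+\|\rho R\|_{\cH^{-1}}+\big\||\rho\psi|_\de\big\|_{L^2_t}.
\]
\end{proposition}

\begin{proof}
Call the right-hand side $N$, and define $\phi$ by \eqref{eq:phi}. Duhamel's formula reads
\begin{equation}\label{eq:duh}
\rho\omega=\e^{-itU}\rho\omega(0)+\cK(b\phi)+\cK\big(b(\rho\psi-\phi)\big)+\cK(\rho g).
\end{equation}
Insert this in \eqref{eq:agmon} and integrate in time. Lemma \ref{lem:K} gives
\[
\|\phi\|_{\cH^1}^2-\Big\|\frac{\rho'}{\rho}\phi\Big\|_{\cH^0}^2\le\frac14\|\phi\|_{\cH^1}^2+\|b\phi\|_{\cH^1}^2+\frac12(|b|\phi,\phi)+CN\|\phi\|_{\cH^1}.
\]
Put $l=|\lambda|\in[0,\frac12]$. From \eqref{eq:small} and $b'=B'/w-\lambda b$ we have $|b|\le\frac12-l$ and $|b|+|b'|\le\frac12(1-l)$. Also,
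\[
|b\phi|^2+|(b\phi)'|^2\le(|b|+|b'|)^2(|\phi|^2+|\phi'|^2).
\]
The quadratic terms to be absorbed thus have total coefficient at most
\[
\frac14+\frac{(1-l)^2}4+\frac{1-2l}4+\Big(\frac{3l}2+\frac1{20}\Big)^2 .
\]
This is convex in $l$ and takes the values $0.7525$ and $0.9525$ at the endpoints, so it stays below $24/25$. Hence $\|\phi\|_{\cH^1}\lesssim N$, and so $\|\rho\psi\|_{\cH^1}\lesssim N$. The bound on $\omega$ follows from \eqref{eq:duh} and the first inequalities in \eqref{eq:Ka} and \eqref{eq:Kb}.
\end{proof}

Taking $\rho=w^{1/2}$ and $g=R=0$, and letting $T\to\infty$, proves \eqref{eq:m0}.

\section{Boundary values and \texorpdfstring{$H^1$}{H1} stability}\label{sec:H1}

In this section $n\le2$ and $\oin\in H^n$. We assume \ref{A2} only when $n=2$. Let $D=w^{-1}\de_y$ be the derivative with respect to the variable $U(y)$, and set
\[
X=D+it=\e^{-itU}D\e^{itU},\qquad\omega_j=wX^j(\omega/w),\qquad\psi_j=X^j\psi .
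\]
The operator $X$ commutes with $D$ and with $\de_t+iU$, and $X(fg)=fXg+(Df)g$. Our assumptions give $|D^jb|\lesssim w^{-j}$ and $|D^jw^{\pm1}|\lesssim w^{\pm1-j}$ for $j\le n$. Since $\omega_j=\e^{-itU}wD^j(F/w)$, we have pointwise
\begin{equation}\label{eq:equiv}
\sum_{j\le n}w^j|\omega_j|\approx\sum_{j\le n}|\de_y^jF| .
\end{equation}

\subsection{The commuted equations}

\begin{lemma}\label{lem:comm}
For $n=1,2$, the pair $(\omega_n,\psi_n)$ solves \eqref{eq:forced} with sources $g_n=X^n(b\psi)-b\psi_n$ and $R_n$. At each time, and for every weight $\sigma$,
\begin{align}
w^n|g_n|&\lesssim\sum_{j<n}w^j|\psi_j|,\label{eq:g}\\
\|\sigma w^nR_n\|_{H^{-1}}+|\sigma w^n\psi_n|_\de&\lesssim\sum_{j<n}\Big(\|\sigma w^j\psi_j\|_{H^1}+\sum_{z\in\de I}(\sigma w^j)(z)|\la\omega_j,\chi_z\ra|\Big)+(n-1)|\sigma\oin|_\de .\label{eq:R}
\end{align}
\end{lemma}

\begin{proof}
Divided by $w$, equations \eqref{eq:mode} become
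\[
(\de_t+iU)(\omega/w)=ib\psi,\qquad w^{-1}\psi-D(wD\psi)=\omega/w .
\]
Apply $X^n$. Leibniz's rule gives \eqref{eq:forced} and \eqref{eq:g}, with $R_n=r_n'+s_n$ and
\[
r_n=\sum_{j<n}\binom nj(D^{n-j}w)D\psi_j,\qquad s_n=-w\sum_{j<n}\binom nj(D^{n-j}w^{-1})\psi_j .
\]
Thus $w^n(|r_n|+|s_n|)\lesssim\sum_{j<n}w^j(|\psi_j|+|\psi_j'|)$, which proves the bound on $R_n$.

For the boundary values, let $P_j=\psi_j'+r_j$, with $r_0=s_0=0$. Then $P_j'=\psi_j-\omega_j-s_j$. Integrating $(P_j\chi_z)'$ over $I$ gives, for $z\in\de I$,
\[
|P_j(z)|\le|\la\omega_j,\chi_z\ra|+C\int_{I\cap\{|y-z|<1\}}\big(|\psi_j|+|\psi_j'|+|r_j|+|s_j|\big)\,\dd y .
\]
On $\de I$ we have $\psi=0$. Hence $|\omega|=|\oin|$, $\psi''=-\omega$ and $\psi_2=2D\psi_1-D^2\psi$ there. Using $r_1=\lambda\psi'/w$, we obtain
\[
w\psi_1=P_0,\qquad w^2\psi_2=2wP_1-\lambda P_0+\omega\qquad\text{on }\de I .
\]
Since $\sigma$ and $w$ vary by a bounded factor on unit intervals, \eqref{eq:R} follows.
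\end{proof}

\subsection{Higher order estimates}
The last term in \eqref{eq:R} does not decay in time. It is the only obstruction to $H^2$ stability in the following induction.

\begin{proposition}\label{prop:Hn}
Let $\sigma$ be such that $\rho_j=\sigma w^{j+1/2}$ is admissible for $0\le j\le n$. If $n=2$, assume also that $\oin$ vanishes on $\de I$. Then, for all $t\ge0$,
\[
\sum_{j\le n}\|\sigma w^j\omega_j(t)\|\lesssim N_n:=\sum_{j\le n}\|\sigma\de_y^j\oin\| .
\]
\end{proposition}

\begin{proof}
We show by induction that
\[
Y_n:=\sup_{t\le T}\|\sigma w^n\omega_n\|+\|\rho_n\psi_n\|_{\cH^1}\lesssim N_n .
\]
The case $n=0$ is Proposition \ref{prop:ST}. For $n\ge1$, put $Z=\sum_{j<n}\|\la tw\ra^{3/4}\rho_j\psi_j\|_{\cH^0}$. By \eqref{eq:g}, $\|\la tw\ra^{3/4}\rho_jg_j\|_{\cH^0}\lesssim Z$ for $j\le n$, where $g_0=0$.

Let $j<n$ and $z\in\de I$. Pair the identity
\[
\rho_j\omega_j=\e^{-itU}\rho_j\omega_j(0)+\cK(b\rho_j\psi_j+\rho_jg_j)
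\]
with $a(t)\rho_j(z)\chi_z/\rho_j$, for an arbitrary $a\in L^2(0,T)$. The second inequalities in \eqref{eq:Ka} and \eqref{eq:Kb} give
\[
\rho_j(z)\|\la\omega_j,\chi_z\ra\|_{L^2_t}\lesssim N_n+Z .
\]
Now apply Proposition \ref{prop:ST} to $(\omega_n,\psi_n)$, and use \eqref{eq:R} with the weight $\rho_0$. Together with the induction hypothesis, this yields $Y_n\lesssim N_n+Z$.

Finally, $itw\rho_j\psi_j=\rho_{j+1}\psi_{j+1}-\rho_j\psi_j'$ and $\la tw\ra^{3/4}\le\eps tw+C_\eps$. Therefore
\[
Z\le\eps Y_n+C_\eps\sum_{j<n}Y_j .
\]
A small choice of $\eps$ closes the induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:m1}]
Let $E=\e^{\delta|y-z|}$, with $z\in\bar I$ and $0\le\delta\le\frac1{20}$. Proposition \ref{prop:Hn} applies with $n=1$ and $\sigma=E$. At a fixed time, use \eqref{eq:agmon} first for $\psi$ with $\rho=E$, and then for $\psi_1$ with $\rho=Ew$, together with \eqref{eq:R}. In both cases $|\rho'|/\rho\le\frac{11}{20}$, so
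\begin{equation}\label{eq:first}
\sum_{j\le1}\big(\|Ew^j\omega_j(t)\|+\|Ew^j\psi_j(t)\|_{H^1}\big)\lesssim\|E\oin\|+\|E\de_y\oin\| .
\end{equation}
Take $\delta=0$. The claim follows from \eqref{eq:equiv} and the identities
\[
itw\psi=w\psi_1-\psi',\qquad itw\psi'=w\psi_1'+\lambda\psi'-\psi+\omega .\qedhere
\]
\end{proof}

\section{Localized data and weighted \texorpdfstring{$H^2$}{H2} stability}\label{sec:H2}

Two difficulties remain at second order. The datum need not vanish on $\de I$, and the weight $w^{5/2}$ need not be admissible. For data near a point $z$, both disappear when we apply $\cL-c$ with a suitable number $c$. We work under the assumptions of \eqref{eq:m2}.

\begin{proposition}\label{prop:loc}
There is $\delta\in(0,\frac1{20}]$, depending only on $\theta$ or $\Lambda$, with the following property. Let $z\in\Gamma$, $E=\e^{\delta|y-z|}$ and $\oin=\chi_zf$ with $f\in H^2$. Then, for all $t\ge0$,
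\[
\|\min(1,d)Ew^2\omega_2(t)\|+\|Ew^2\psi_2(t)\|\lesssim N:=\|\oin\|_{H^2}.
\]
\end{proposition}

\begin{proof}
Let $c=U(z)$ if $z\in\de I$, and $c=U(z)+3iw(z)$ otherwise. Then
\begin{equation}\label{eq:q}
q:=\frac{w}{U-c}\qquad\text{satisfies}\qquad|q|\le1+\frac1d .
\end{equation}
This follows from \eqref{eq:kernel} if $z\in\de I$ or $|y-z|\ge2$. In the remaining case it follows from $w(y)\le\e\,w(z)$.

The function $\tilde\omega=(\cL-c)\omega=(U-c)\omega-B\psi$ is again a solution of \eqref{eq:mode}, and its datum vanishes on $\de I$. The derivatives of order at most two of $B$ are $O(w)$. The same holds for $U-c$ on the support of $\chi_z$. By \eqref{eq:first} at $t=0$ and $\psi''=\psi-\omega$, it follows that
\[
\sum_{j\le2}\|Ew^{-1}\de_y^j\tilde\omega(0)\|\lesssim N .
\]
The weights $Ew^{-1/2}$, $Ew^{1/2}$ and $Ew^{3/2}$ are admissible. So Proposition \ref{prop:Hn}, with $\sigma=E/w$, gives $\|Ew\tilde\omega_2\|\lesssim N$. Applying $X^2$ to $\tilde\omega/w$ and using \eqref{eq:g} and \eqref{eq:first}, we find
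\begin{equation}\label{eq:omega2}
\omega_2=q(b\psi_2+h),\qquad h=\frac{\tilde\omega_2-2\omega_1}{w}+g_2,\qquad\|Ew^2h\|\lesssim N .
\end{equation}

It remains to bound $\psi_2$ at a fixed time. Let $\rho=Ew^2$ if $|\lambda|\le\theta$, and let $\rho=Ew(z)^2$ in the other case, so that always $\rho\approx Ew^2$. Define $\phi$ from $\psi_2$ by \eqref{eq:phi}. By \eqref{eq:R} and \eqref{eq:first},
\[
\|\rho R_2\|_{H^{-1}}+|\rho\psi_2|_\de\lesssim N .
\]
Hardy's inequality $\|\phi/d\|\le2\|\phi'\|$ gives $\|q\phi\|\lesssim\|\phi\|_{H^1}$. Thus \eqref{eq:agmon} and \eqref{eq:omega2} yield
\[
\|\phi\|_{H^1}^2-\Big\|\frac{\rho'}{\rho}\phi\Big\|^2\le\int_I|bq||\phi|^2\,\dd y+CN\|\phi\|_{H^1}.
\]
By \eqref{eq:q}, $|bq|\le|b|+\frac32b^2+\frac1{6d^2}\le\frac74|b|+\frac1{6d^2}$. Using Hardy's inequality once more, we get
\[
\frac13\|\phi'\|^2+\int_I\Big(1-\frac74|b|-\Big(\frac{\rho'}{\rho}\Big)^2\Big)|\phi|^2\,\dd y\le CN\|\phi\|_{H^1}.
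\]
In the first case $|\rho'|/\rho\le2|\lambda|+\delta$ and $\frac74|b|+4\lambda^2\le\frac78+\frac\theta4<1$. In the second case $|\rho'|/\rho\le\delta$ and $\frac74|b|\le\frac78$. For small $\delta$ the left-hand side therefore controls $\|\phi\|_{H^1}^2$, and so $\|\rho\psi_2\|\lesssim N$. The bound on $\omega_2$ follows from \eqref{eq:omega2}, because $\min(1,d)|q|\le2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:m2}]
Write $\oin=\sum_{z\in\Gamma}\chi_z\oin$. Since $\sum_z\e^{-2\delta|y-z|}\lesssim1$, any functions $f_z$ satisfy
\[
\Big\|\sum_zf_z\Big\|^2\lesssim\sum_z\|\e^{\delta|y-z|}f_z\|^2 .
\]
By linearity and Proposition \ref{prop:loc},
\[
\|\min(1,d)w^2\omega_2\|^2+\|w^2\psi_2\|^2\lesssim\sum_z\|\chi_z\oin\|_{H^2}^2\lesssim\|\oin\|_{H^2}^2 .
\]
We conclude using \eqref{eq:equiv}, \eqref{eq:first} with $\delta=0$, \eqref{eq:m1}, and the identity
\[
(itw)^2\psi=w^2\psi_2-w\psi_1'-itw\psi' .\qedhere
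\]
\end{proof}

This completes the proof of Theorem \ref{thm:mode}.

\section{Unbounded channels and the Lyapunov operator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first consider \eqref{eq:mode} on an unbounded interval $I$. Let $\omega^m$ be the solution on $I_m=I\cap(-m,m)$ with the restricted datum. By \eqref{eq:m0}, a subsequence converges weakly-$*$ in $L^\infty_tL^2$, and its limit solves the problem on $I$.

Conversely, let $\omega\in L^\infty_{loc}([0,\infty);L^2)$ be any solution on $I$. On $I_m$, the pair $(\omega-\omega^m,\psi-\psi^m)$ solves \eqref{eq:forced} with zero datum and $g=R=0$. Its boundary values are those of $\psi$. They tend to zero in $L^2(0,T)$, because $\psi\in L^2(0,T;H^1_0(I))$. Proposition \ref{prop:ST} with $\rho=1$ shows that $\omega^m(t)\to\omega(t)$ in $L^2_{loc}$ for every $t$, and consequently $\psi^m(t)\rightharpoonup\psi(t)$ in $H^1$. This proves uniqueness. By lower semicontinuity, it also extends Theorem \ref{thm:mode} to $I$.

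Next let $\mathcal E(t)=\int_Iw(|\psi|^2+|\psi'|^2)\,\dd y$, and define $A$ by the quadratic form
\[
\la\oin,A\oin\ra=\|\oin\|^2+\int_0^\infty\mathcal E(s)\,\dd s .
\]
By \eqref{eq:m0}, $1\le A\le C$. By uniqueness, $\la\omega(t),A\omega(t)\ra=\|\omega(t)\|^2+\int_t^\infty\mathcal E\,\dd s$. For $\chi\in C_c^\infty(\R)$, an integration by parts gives
\[
\frac{\dd}{\dd t}\int_I\chi|\omega|^2\,\dd y=2\Re\la i(\chi B)'\psi,\psi'\ra .
\]
Let $\chi\to1$ and $\chi'\to0$ boundedly. Since $\mathcal E\in L^1_t$, \eqref{eq:small} shows that $\|\omega\|^2$ is absolutely continuous, with derivative at most $\frac12\mathcal E$ in modulus. Hence
\[
-\frac32\mathcal E\le\frac{\dd}{\dd t}\la\omega,A\omega\ra\le-\frac12\mathcal E .
\]

Finally we undo the rescaling. The rescaled intervals have length at least $k_1|I|$, and \ref{A2} and \ref{A3} hold uniformly in $k\ge k_1$. So the constants do not depend on $k$. Up to a factor common to all squared norms, $\mathcal E$ becomes $k^2\int|U'|(k^2|\psi|^2+|\psi'|^2)\,\dd y$. Taking the direct sum of the operators $A$ gives \eqref{eq:main0}. In \eqref{eq:m1} and \eqref{eq:m2}, $\de_y$, $\psi$ and $d$ become $k^{-1}\de_y$, $k^2\psi$ and $kd$. Multiply these two estimates by $k$ and $k^2$ respectively, square, and sum over $k$. This gives \eqref{eq:main1} and \eqref{eq:main2}.
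\end{proof}

\section{Examples and circular flows}

The first three examples satisfy (H1)--(H4) of \cite{CZ} with $I=\R$. They account for the changes made in the statement, and are not part of its proof.

\subsection{The decay rates}\label{ex:rates}
Let $B=0$ and $U=\e^{\alpha y}$ with $\alpha>0$ small. Let $\oin=\chi(y-y_0)\cos k_1x$, where $\chi$ is a fixed bump function. At time $t_0=\e^{-\alpha y_0}$ we have $t_0U(y)=\e^{\alpha(y-y_0)}$, so $\psi(t_0)$ is the translate by $y_0$ of a fixed function. Both integrals in \eqref{eq:printed} are therefore positive multiples of $1/t_0$, while the norms of $\oin$ do not depend on $y_0$. Both inequalities fail as $t_0\to\infty$, and also as $t_0\to0$.

\subsection{The regularity of \texorpdfstring{$B$}{B}}\label{ex:reg}
In \eqref{eq:mode}, let $U=y$, and let $B$ be small in $C^1$ and equal to $\eps|y|^{3/2}$ near $0$. Take a nonnegative bump function as datum. Then
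\[
F(t)=\oin+iB\int_0^t\e^{isy}\psi(s)\,\dd s .
\]
The integral belongs to $H^2$, and for small $t>0$ it does not vanish at $y=0$. Since $B\notin H^2_{loc}$, we have $F(t)\notin H^2_{loc}$.

\subsection{The endpoint in \ref{A3}}\label{ex:end}
In \eqref{eq:mode}, let $U=2\e^{y/2}$ for $y\le0$, and let $\lambda$ decrease smoothly from $\frac12$ to $0$ on $[0,1]$ and vanish afterwards. Let $B\not\equiv0$ be smooth and supported in $(1,2)$. If $k_1$ is large and then $B$ is small, the unscaled flow satisfies \ref{A2}, and it satisfies (H1)--(H4) with $\eps_0=k_1/2$.

For data supported in $y<0$ we have $\omega=\e^{-itU}\oin+v$, where $v$ is supported in the support of $B$. On $(1,2)$,
\[
\psi=\tfrac12\e^{-y}m(t)+Gv,\qquad m(t)=\int\e^{y-itU}\oin\,\dd y .
\]
Suppose that $\|F(t)\|_{H^2}\lesssim\|\oin\|_{H^2}$. Two integrations by parts then give $|\la v,\varphi\ra|\le C_\varphi t^{-2}\|\oin\|_{H^2}$ for every smooth $\varphi$. Pair $(\de_t+iU)v=iB\psi$ with $B$ and integrate over $[\tau,\tau+1]$ to obtain
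\begin{equation}\label{eq:contra}
\Big|\int_\tau^{\tau+1}m\,\dd t\Big|\lesssim\tau^{-2}\|\oin\|_{H^2}.
\end{equation}
Now choose $\oin=\tau^{-2}\e^{-y+i\tau U}\chi$. Here $\chi\ge0$ is a cutoff with bounded derivatives, supported in $(-2\log\tau,0)$ and equal to $1$ except within distance $1$ of the ends. On its support $\tau w\ge1$, so $\|\oin\|_{H^2}\lesssim\sqrt{\log\tau}$. However, $0<U\le2$ there, and so
\[
\Re\int_\tau^{\tau+1}m\,\dd t=\tau^{-2}\int\chi\,\frac{\sin U}{U}\,\dd y\gtrsim\tau^{-2}\log\tau .
\]
This contradicts \eqref{eq:contra} for large $\tau$.

\subsection{Power law circular flows}
Consider the angular velocity $r^\alpha$ with $\alpha\neq0$. With $y=\log r$, and with the vorticity multiplied by $r^2$, the linearized equations take the form \eqref{eq:Euler}, where
\[
U=\e^{\alpha y},\qquad|B|=|\alpha(\alpha+2)|\e^{\alpha y}.
\]
All conclusions of Theorem \ref{thm:main} therefore hold, in these coordinates, for the angular modes $k$ with
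\[
|\alpha|+|\alpha+2|+\frac{|\alpha(\alpha+2)|}{|k|}<\frac{|k|}2 .
\]
The point vortex is the case $\alpha=-2$.

\end{document}
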